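\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{booktabs,algorithm,algpseudocode}
\newcommand{\FWMP}{\mathsf{FWMP}}
\newcommand{\BWMP}{\mathsf{BWMP}}
\newcommand{\CPre}{\mathsf{CPre}}
\newcommand{\Attr}{\mathsf{Attr}}
\newcommand{\Rec}{\mathsf{Rec}}
\newcommand{\Pos}{\mathsf{Pos}}
\newcommand{\Core}{\mathsf{Core}}
\newcommand{\win}{\mathsf{win}}
\newcommand{\lose}{\mathsf{lose}}
\newcommand{\goal}{\mathit{goal}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NPco}{\mathsf{NP}\cap\mathsf{coNP}}
\newcommand{\PSP}{\mathsf{PSPACE}}
\newcommand{\EXPT}{\mathsf{EXPTIME}}

\title{Sure-almost-sure Window Mean Payoff: Stochastic Games, Arbitrary Windows, and Optimal Memory}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\titlerunning{Sure-almost-sure Window Mean Payoff in Stochastic Games}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Logic and verification}
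\keywords{Stochastic games, window mean payoff, beyond worst-case synthesis}

\begin{document}
\maketitle

\begin{abstract}
The sure-almost-sure problem asks for a strategy that satisfies one objective on every outcome and a second objective with probability~1. Gaba and Guha studied it for two window mean-payoff objectives with a common window length in Markov decision processes (MDPs). We solve it in stochastic games, with arbitrary thresholds and two unrelated window lengths.

For lengths given in unary, the problem is in $\PT$, and so is its sure-limit-sure variant. For lengths given in binary it is $\EXPT$-complete, and it is $\PSP$-complete in MDPs with a common length. For bounded windows it is $\PSP$-complete, although sure satisfaction and almost-sure satisfaction are each in $\NPco$.

We also close both gaps in the known memory bounds for the sure-almost-sure problem in MDPs. With $n$ vertices, the worst-case memory is $\Theta(n\ell)$ for a common window length $\ell$, and $\Theta(n^2W)$ for bounded windows with integer data of magnitude $W$.
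\end{abstract}

\section{Introduction}

\subparagraph*{Beyond worst-case synthesis.}
A controller often has two requirements of different strength: a minimal level of service that must always hold, and a better level that should be very likely. Beyond worst-case synthesis~\cite{BFRR17} looks for one strategy that meets both kinds of requirement. In the \emph{sure-almost-sure} (SAS) problem~\cite{BRR17,CP19}, one objective must hold on all outcomes and another with probability~1. In the \emph{sure-limit-sure} (SLS) problem, the latter probability only has to be arbitrarily close to~1. We work with stochastic games, where the environment is partly random and partly hostile. Markov decision processes (MDPs) are the case without a hostile part.

\subparagraph*{Window mean payoff.}
A good long-run average does not exclude long periods of poor performance. Window objectives~\cite{CDRR15} limit such periods. The fixed objective $\FWMP(\ell,\gamma)$ requires that, from all but finitely many positions, the average payoff reaches $\gamma$ within $\ell$ steps. The bounded objective $\BWMP(\gamma)$ requires this for some~$\ell$.

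\subparagraph*{Related work.}
A single window objective has been solved in two-player games~\cite{CDRR15}, MDPs~\cite{BDOR20} and stochastic games~\cite{DGG25}. Sure and almost-sure satisfaction are in $\PT$ for a unary window length, and in $\NPco$ for bounded windows. Conjunctions of fixed window objectives over several payoff functions are $\EXPT$-complete~\cite{CDRR15,BHR16}.

The closest work is that of Gaba and Guha~\cite{GG26}, on SAS and SLS in MDPs. They give the bound $\PT$ for a common unary window length $\ell$, and $\NPco$ for bounded windows. Their memory bounds for SAS are $\Omega(\max\{n,\ell\})$ and $O(n\ell)$ in the first case, and $\Omega(nW)$ and $O(n^3W)$ in the second. They leave different window lengths open.

In stochastic games, SAS has been solved for parity objectives~\cite{CP19,DG26}, and probability thresholds under a sure constraint have been studied for Streett objectives~\cite{YT26}. Fixed window objectives reduce to parity objectives by a product construction. The product is exponential when payoffs are written in binary, even for unary window lengths, so these results do not give a polynomial algorithm.

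\subparagraph*{Contributions.}
Our results are listed in \Cref{tab:results}.
\begin{enumerate}
\item In stochastic games, sure-$\FWMP(\ell,\alpha)$-almost-sure-$\FWMP(k,\beta)$ is in $\PT$ for unary $\ell$ and $k$, with no relation assumed among $\ell,k,\alpha,\beta$ (\Cref{thm:fixed}). The same holds for SLS (\Cref{thm:sls}).
\item We determine the complexity for binary window lengths (\Cref{thm:fixed}).
\item For bounded windows, SAS is $\PSP$-complete in stochastic games (\Cref{thm:bounded}). Thus, unless $\mathsf{NP}=\PSP$, the combination is harder than either of its parts.
\item We determine the memory needed for SAS in the setting of~\cite{GG26} up to constant factors (\Cref{thm:fixed,thm:bounded}). For bounded windows, this improves both the lower and the upper bound.
\end{enumerate}

\begin{table}[t]
\centering
\caption{The sure-almost-sure problem. Entries without a citation are proved here.}
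\label{tab:results}
\begin{tabular}{llll}
\toprule
Window lengths & MDPs & Stochastic games & Memory in MDPs\\
\midrule
unary, equal & in $\PT$~\cite{GG26} & $\PT$-complete & $\Theta(n\ell)$\\
unary, arbitrary & $\PT$-complete & $\PT$-complete & $\mathrm{poly}(n,\ell,k)$\\
binary, equal & $\PSP$-complete & $\EXPT$-complete & $\Theta(n\ell)$\\
binary, arbitrary & $\EXPT$-complete & $\EXPT$-complete & $\mathrm{poly}(n,\ell,k)$\\
bounded & in $\NPco$~\cite{GG26} & $\PSP$-complete & $\Theta(n^2W)$\\
\bottomrule
\end{tabular}
\end{table}

\subparagraph*{Organization.}
\Cref{sec:prelim,sec:windows} contain the definitions. \Cref{sec:sas} gives one algorithm for both variants of SAS, and then analyses each variant. \Cref{sec:sls} treats SLS, and \Cref{sec:disc} concludes.

\section{Preliminaries}\label{sec:prelim}

\subparagraph*{Stochastic games.}
A \emph{stochastic game} is a finite directed graph $(V,E)$ without dead ends, with payoffs $w\colon E\to\mathbb Q$. Each vertex belongs to Player~1, belongs to Player~2, or is \emph{probabilistic}. A probabilistic vertex carries a distribution that is positive on each of its out-edges. We write $n=|V|$ and $m=|E|$, and let $\delta\in(0,1]$ be a lower bound on the edge probabilities. An \emph{MDP} is a game without vertices of Player~2. A \emph{play} is an infinite path, and a \emph{prefix} is a finite one.

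\subparagraph*{Strategies.}
A strategy of a player selects a successor after each prefix that ends in one of that player's vertices. An \emph{outcome} of a strategy is any play consistent with it. As in~\cite{DGG25,GG26}, the \emph{memory} of a strategy is the least number of states of a Mealy machine that implements it while reading the vertices of the play.

\subparagraph*{Winning conditions.}
Fix an initial vertex. A strategy $\sigma$ of Player~1 is \emph{sure-$\Phi$} if all its outcomes lie in $\Phi$. It is \emph{almost-sure-$\Psi$} if $\Pr^{\sigma,\tau}(\Psi)=1$ for every strategy $\tau$ of Player~2. Our objectives do not depend on finite prefixes, and a prefix consistent with $\sigma$ has positive probability against some $\tau$. Hence the continuation of $\sigma$ after such a prefix inherits both properties.

\subparagraph*{Two-player games.}
We also consider Player~1 against an \emph{opponent} who controls all other vertices, including the probabilistic ones. The word \emph{force} always refers to this view. We use it on finitely branching arenas, which may be infinite.

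The set $\CPre(S)$ consists of the positions from which Player~1 can force the next position to be in $S$. The attractor $\Attr(S)$ is the union of the \emph{iterates} $S_0=S$, $S_{i+1}=S_i\cup\CPre(S_i)$. The \emph{rank} of a position is the index of the first iterate containing it. By K\H{o}nig's lemma, an event that can be forced in finite time from a position can be forced in bounded time from that position.

\section{Window mean-payoff objectives}\label{sec:windows}

\subparagraph*{Windows.}
In a play $v_0v_1\cdots$, the \emph{$\gamma$-window} opened at position $i$ \emph{closes} at the first $j>i$ with $\sum_{i\le t<j}(w(v_t,v_{t+1})-\gamma)\ge0$. A play satisfies $\FWMP(\ell,\gamma)$ if all but finitely many $\gamma$-windows close within $\ell$ steps. We put $\BWMP(\gamma)=\bigcup_{\ell\ge1}\FWMP(\ell,\gamma)$.

\subparagraph*{Decision and synthesis problems.}
A \emph{fixed instance} is a game with objectives $\Phi=\FWMP(\ell,\alpha)$ and $\Psi=\FWMP(k,\beta)$. We write $L=\max\{\ell,k\}$. A \emph{bounded instance} has $\Phi=\BWMP(\alpha)$ and $\Psi=\BWMP(\beta)$ with $\alpha<\beta$. (If $\alpha\ge\beta$, only the sure bounded objective matters, and~\cite{CDRR15} applies.)

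A vertex is \emph{SAS-winning} if some strategy from it is sure-$\Phi$ and almost-sure-$\Psi$. It is \emph{SLS-winning} if, for every $\varepsilon>0$, some sure-$\Phi$ strategy from it satisfies $\Psi$ with probability at least $1-\varepsilon$ against every $\tau$.

Payoffs and thresholds are given in binary, and we scale them to integers. Let $W\ge1$ be the least integer that bounds all $|w(e)-\alpha|$ and $|w(e)-\beta|$. Let $\Delta=|\beta-\alpha|$.

\subparagraph*{Monitors.}
We track windows with counters, as in~\cite{CDRR15}. In a fixed instance, a state of the \emph{$\alpha$-monitor} is either the \emph{fresh} state $\mathbf0=(0,0)$, or a pair $(d,j)$ with \emph{age} $1\le j<\ell$ and \emph{debt} $1\le d\le jW$. On reading a payoff $x$, the monitor computes $d'=d+\alpha-x$. If $d'\le0$, it becomes fresh. Otherwise it \emph{fails} if $j+1=\ell$, and moves to $(d',j+1)$ if not. The $\beta$-monitor is defined in the same way from $k$ and $\beta$. In a bounded instance, a monitor stores only its debt $d\in\mathbb N$ and never fails.

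Order the states componentwise, with failure above all states. We use three properties.
\begin{description}
\item[(M1)] Reading a payoff preserves the order.
\item[(M2)] Start a monitor fresh. Whenever it is fresh, all windows opened since the start are closed. Whenever it is not, the window opened at its last fresh position is open.
\item[(M3)] Call the monitor with the smaller threshold \emph{inner} and the other \emph{outer}, breaking a tie arbitrarily. If the inner debt is at most the outer debt, this remains so. In that case, the inner monitor is fresh whenever the outer one is.
\end{description}
Properties (M1) and (M3) follow from the update rule. Property (M2) holds because the debt for threshold $\gamma$ is the largest sum of $\gamma-x$ over a final segment, possibly empty, of the payoffs read.

\subparagraph*{Recurrence games.}
The positions of an \emph{ordered arena} are pairs $(v,\mu)$, where $v$ is a vertex and $\mu$ holds the states of one or both monitors. There are also two sinks, $\win$ and $\lose$. Positions with the same vertex are compared componentwise by $\preceq$, with $\win$ below and $\lose$ above all positions. Each edge $(v,u)$ takes $(v,\mu)$ to a position at $u$ or to a sink, and we require this map to preserve $\preceq$.

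A position is \emph{fresh} if all its monitors are. In the \emph{recurrence game}, Player~1 has to force either $\win$ or infinitely many fresh positions. Let $K_1$ be the set of all fresh positions, and put
\[
C_t=\Attr(K_t\cup\{\win\}),\qquad K_{t+1}=K_1\cap\CPre(C_t).
\]

\begin{lemma}\label{lem:rec}
Player~1 wins the recurrence game from $C_{n+1}$, and the opponent wins from every other position. Each $C_t$ and each of its iterates is downward closed. The fresh positions of $C_t$ are exactly $K_t$.
\end{lemma}
\begin{proof}
The sets $K_t$ decrease and have at most $n$ elements, so $K_{n+2}=K_{n+1}$. The first claim is then the classical solution of B\"uchi games. The set $K_t\cup\{\win\}$ is downward closed, and $\CPre$ preserves this property. Finally, a fresh position of $C_t\setminus K_t$ would lie in $\CPre(C_t)$, and hence in $K_{t+1}\subseteq K_t$.
\end{proof}

The \emph{standard strategy} moves into $C_{n+1}$ from a fresh position, and decreases the rank elsewhere. From a winning fresh position, it sees fresh positions at bounded intervals until it reaches $\win$. It therefore visits only finitely many different positions.

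\section{Sure-almost-sure satisfaction}\label{sec:sas}

\subsection{An algorithm for both variants}

The algorithm maintains a set $X$ of vertices known to be SAS-winning. A \emph{configuration} is a pair $(v,q)$, where $v\notin X$ and $q$ is a state of the $\alpha$-monitor. There is one more configuration $\top$, which is absorbing, counts as fresh, and lies below all others. An edge into $X$ leads to $\top$. Any other edge updates the monitor, and leads to a sink $\bot$ if the monitor fails. The sink $\bot$ is not a configuration.

We use three operations on downward closed sets $Y\subseteq Z$ of configurations containing $\top$.
\begin{itemize}
\item $\Rec(Y)$ is the set of configurations from which Player~1 can force the play to stay in $Y$ and to be fresh infinitely often. It is the part of $Y$ that is winning in the recurrence game where $\top$ is $\win$ and moves to the outside of $Y$ go to $\lose$.
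\item $\Pos_Z(Y)$ is the positive attractor of $Y$ in $Z$. Starting from $Y$, we repeatedly add the configurations of $Z$ that belong to Player~2 and have all successors in the current set, and the other configurations of $Z$ that have some successor in it. Iterates and ranks are defined as for $\Attr$.
\item The \emph{core game} of $(Z,Y)$ is a recurrence game on triples $(v,q,r)$. Here $(v,q)$ is a configuration, $r$ is a state of the $\beta$-monitor, and the inner debt is at most the outer debt. A move goes to $\win$ if the new configuration is in $Y$. Otherwise it goes to $\lose$ if it does not lead into $Z$ or if the $\beta$-monitor fails. All other moves update both monitors. The set $\Core(Z,Y)$ consists of the configurations $(v,\mathbf0)\in Z\setminus Y$ such that Player~1 wins from $(v,\mathbf0,\mathbf0)$.
\end{itemize}
Both arenas are ordered, by (M1) and the downward closure of $Y$ and $Z$.

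\begin{algorithm}[t]
\caption{Sure-almost-sure satisfaction}\label{alg:sas}
\begin{algorithmic}[1]
\Require A fixed or bounded instance, and a set $X$ of SAS-winning vertices (by default $\emptyset$)
\Ensure The set of all SAS-winning vertices
\Repeat
  \State $Z\gets\Rec(\text{all configurations})$
  \Loop\label{line:inner}
    \State $Y\gets\Pos_Z(\{\top\})$
    \State \textbf{while} $\Core(Z,Y)\ne\emptyset$ \textbf{do} $Y\gets\Pos_Z(Y\cup\Core(Z,Y))$\label{line:while}
    \State \textbf{if} $Y$ contains all fresh configurations of $Z$ \textbf{then} exit the loop
    \State $Z\gets\Rec(Y)$
  \EndLoop\label{line:innerend}
  \State $X'\gets\{v\mid(v,\mathbf0)\in Z\}$, \quad $X\gets X\cup X'$
\Until{$X'=\emptyset$}
\State \Return $X$
\end{algorithmic}
\end{algorithm}

\subparagraph*{Description of \Cref{alg:sas}.}
The outer loop adds the vertices from which Player~1 can win while closing \emph{every} $\alpha$-window in time until $X$ is reached. Similar layers are used in~\cite{CDRR15,GG26}. The inner loop (Lines~\ref{line:inner}--\ref{line:innerend}) follows the usual scheme for almost-sure winning, applied to finitary objectives in~\cite{CHH09,DGG25}. We run it on configurations.

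The core is where games differ from MDPs. While Player~1 is closing $\beta$-windows, Player~2 may have a move that enters $Y$ if the $\alpha$-debt is small and leaves $Z$ if it is large. The two monitors must then be controlled together.

\subparagraph*{Proof of correctness of \Cref{alg:sas}.}
Every value of $Z$ has the form $\Rec(\cdot)$. So the opponent cannot leave $Z$, and Player~1 can force a fresh configuration without leaving $Z$.

\begin{lemma}\label{lem:term}
All sets $Y$ and $Z$, and all iterates of $\Pos$, are downward closed. Each execution of a loop has at most $n+1$ iterations. On leaving the inner loop, $Y=Z$.
\end{lemma}
\begin{proof}
Downward closure follows from (M1) and \Cref{lem:rec}, since adding fresh configurations preserves it. Each iteration of Line~\ref{line:while} adds a fresh configuration to $Y$. Each iteration of the inner loop but the last removes one from $Z$. Each iteration of the outer loop but the last enlarges $X$. Finally, $Y$ is closed under $\Pos_Z$, and Player~1 can force a fresh configuration within $Z$. So if $Y$ contains all fresh configurations of $Z$, then $Y=Z$.
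\end{proof}

\begin{lemma}\label{lem:sound}
On leaving the inner loop, Player~1 has a strategy from each fresh configuration of $Z$ that surely reaches $\top$ or satisfies $\Phi$, and almost surely reaches $\top$ or satisfies $\Psi$.
\end{lemma}
\begin{proof}
Let $Y_0\subseteq\dots\subseteq Y_r=Z$ be the values of $Y$ in the last iteration. Give a configuration that first appears in $Y_i$ the \emph{height} $(i,p)$, where $p$ is its rank in that positive attractor. Heights are ordered lexicographically. Rank~$0$ occurs only at $\top$ and, for $i\ge1$, in $\Core(Z,Y_{i-1})$.

Player~1 makes a series of \emph{attempts}, each starting at a fresh configuration.
\begin{itemize}
\item At a configuration of positive rank, one move is made. Player~1 chooses a move that lowers the height, and every move of Player~2 lowers it. A probabilistic move lowers it with probability at least $\delta$. If it does not, the attempt is \emph{aborted}.
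\item At a configuration of height $(i,0)$ with $i\ge1$, a \emph{core phase} begins. Player~1 starts a fresh $\beta$-monitor and plays the standard strategy in the core game of $(Z,Y_{i-1})$. The phase either lasts forever or ends in $Y_{i-1}$, at a lower height.
\end{itemize}
After an aborted attempt, Player~1 \emph{recovers} by forcing a fresh configuration within $Z$, and then starts a new attempt.

A core phase has finitely many possible exits. Count it as a single step. Then the possible courses of an attempt form a finitely branching tree in which heights decrease, so the tree is finite. There are finitely many fresh configurations. Hence some $N$ bounds the number of steps of an attempt, the duration of a recovery, and the time that a core phase spends without seeing a fresh position.

The play stays in $Z$, so the $\alpha$-monitor never fails before $\top$. It is also fresh at bounded intervals. By (M2), every outcome that avoids $\top$ satisfies $\Phi$.

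Whatever Player~2 does, each attempt avoids abortion with conditional probability at least $\delta^N$. Almost surely, then, some attempt is never aborted. It reaches $\top$ or ends in an infinite core phase, and in the latter case $\Psi$ holds by (M2).
\end{proof}

Call a configuration \emph{viable} if some strategy from it surely avoids $\bot$, surely visits fresh configurations infinitely often, and almost surely reaches $\top$ or satisfies $\Psi$.

\begin{lemma}\label{lem:complete}
Throughout the inner loop, $Z$ contains every viable configuration.
\end{lemma}
\begin{proof}
A strategy that witnesses viability visits only viable configurations. So if a set $Y$ contains all viable configurations, then so does $\Rec(Y)$. This gives the claim initially. It remains to assume the claim for $Z$ and to show that, after Line~\ref{line:while}, no configuration of $U=Z\setminus Y$ is viable.

Suppose that $\sigma$ witnesses viability from a configuration of $U$. Its outcomes stay in $Z$. Since $Y$ is closed under $\Pos_Z$, only Player~2 can move from $U$ to $Y$, and Player~2 always has a move that stays in $U$.

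As $\Core(Z,Y)=\emptyset$, the opponent wins the core game from $(v,\mathbf0,\mathbf0)$ for each $(v,\mathbf0)\in U$. In a fixed instance, a play that avoids both sinks is fresh infinitely often by (M3), so the opponent forces $\lose$. In a bounded instance, the opponent forces $\lose$ or a $\beta$-monitor that is eventually never fresh, again by (M3). Take $b=k$ in the first case, and any $b\ge1$ in the second. There is then a bound $N_b$ such that, from each fresh configuration of $U$, within $N_b$ steps and without entering $Y$, the opponent forces the play to leave $Z$ or to contain a new $\beta$-window that is open after $b$ steps. Against $\sigma$, only the second event can occur.

Player~2 now repeats the following trial. Stay in $U$ until the configuration is fresh, which $\sigma$ guarantees. Then follow the opponent's strategy until the open window has appeared or a probabilistic move departs from that strategy. In a bounded instance, increase $b$ after every success. The play stays in $U$, and each trial succeeds with conditional probability at least $\delta^{N_b}$. Almost surely there are infinitely many successes, so the play avoids $\top$ and violates $\Psi$. This contradicts the choice of $\sigma$.
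\end{proof}

\begin{theorem}\label{thm:correct}
\Cref{alg:sas} returns the set of SAS-winning vertices.
\end{theorem}
\begin{proof}
From a vertex of $X'$, Player~1 follows \Cref{lem:sound} and switches to a winning strategy if the previous set $X$ is reached. Thus $X$ contains only winning vertices.

At termination, no configuration $(v,\mathbf0)$ is viable, by \Cref{lem:complete}. Suppose that $\sigma$ is SAS-winning from a vertex outside $X$. Consider a prefix that is consistent with $\sigma$ and avoids $X$, and start a fresh $\alpha$-monitor at its end. The continuation of $\sigma$ is almost-sure-$\Psi$ but does not witness viability. So one of its outcomes reaches $\bot$ or is fresh only finitely often. The prefix therefore has a consistent extension that avoids $X$ and contains a new open $\alpha$-window. This window is open after $\ell$ steps in a fixed instance, and after any prescribed number of steps in a bounded one. Repeating the extension yields an outcome of $\sigma$ outside $\Phi$, a contradiction.
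\end{proof}

In the setting of~\cite{GG26}, cores can be avoided. Let $X_0$ be the set of vertices from which Player~1 can force a fresh $\beta$-monitor never to fail and to be fresh infinitely often. It is found by solving a recurrence game with one monitor. When $k=\ell$, we may assume $\alpha\le\beta$, since otherwise replacing $\beta$ by $\alpha$ does not change the problem.

\begin{lemma}\label{lem:mdp}
Consider an MDP with a bounded instance, or with $k=\ell$ and $\alpha\le\beta$. The vertices of $X_0$ are SAS-winning. If \Cref{alg:sas} starts with $X=X_0$, every core is empty.
\end{lemma}
\begin{proof}
From $X_0$, the standard strategy surely satisfies $\Psi$, and $\Psi\subseteq\Phi$. In an MDP there is no move from $Z\setminus Y$ to $Y$, so $\win$ is unreachable in the core game. Hence $(v,\mathbf0)\in\Core(Z,Y)$ would imply $v\in X_0\subseteq X$, whereas configurations have their vertex outside $X$.
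\end{proof}

\subsection{Sure-almost-sure satisfaction of FWMP}

\subparagraph*{Complexity: upper bounds.}
A downward closed set of configurations is described by a \emph{table} that gives its largest debt, if any, for each vertex and age. A core position has two debts, and we do not compute the whole trade-off between them. We use instead that the two debts move together while an inner window is open.

\begin{lemma}\label{lem:time}
On a fixed instance, \Cref{alg:sas} can be run with $O(n^5mL^2\lambda^2)$ arithmetic operations on $O(\lambda)$-bit debts, where $\lambda=\lceil\log_2(LW+1)\rceil$.
\end{lemma}
\begin{proof}
By \Cref{lem:term}, there are $O(n^3)$ calls to the three operations. We show that each costs $O(n^2mL^2\lambda^2)$.

\emph{Positive attractors.} The table of an iterate is obtained from the preceding one by a binary search for each entry, at total cost $O(mL\lambda)$. A configuration of rank $p\ge1$ starts a path with ranks $p,p-1,\dots,1$. Among any $\ell$ consecutive configurations of this path one is fresh, and none is repeated. Thus $p<(n+1)\ell$.

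\emph{Recurrence with one monitor.} By \Cref{lem:rec}, the fresh part of $C_t$ is $K_t$. Any other position is in $C_t$ if and only if it is in $\CPre(C_t)$. A move from age $j$ leads to age $j+1$, to a fresh position, or to a sink. So we fill the table of $C_t$ by binary searches in order of decreasing age, and then read off $K_{t+1}$.

\emph{Cores.} Again we compute $K_{t+1}$ from $K_t$. Call a position \emph{basic} if its inner monitor is fresh. For $j\ge1$, let $g(v,j)$ be the largest outer debt, if any, of a basic position in $C_t$ with vertex $v$ and outer age $j$. We compute $g$ in order of decreasing $j$.

Suppose that $g$ is known for all ages above $j$. We explain how to test whether a basic position with outer state $(e,j)$ is in $\CPre(C_t)$. The \emph{slice} of $(e,j)$ has, at \emph{level} $i\ge1$, the positions with
\[
\text{inner state }(d,i)\qquad\text{and}\qquad\text{outer state }(e+d+i\Delta,\ j+i).
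\]
Regard the position under test as level~$0$. A move from level $i$ leads to a sink, to a fresh position, to a basic position of outer age above $j$, or to level $i+1$ of the same slice. Membership in $C_t$ is already known in the first three cases.

For a given vertex and level, the positions of the slice form a chain under $\preceq$. So $C_t$ meets them in an initial segment, whose end can be found by binary search on $d$. We find these segments in order of decreasing level, and then perform the test. This costs $O(mL\lambda)$.

A second binary search, on $e$, gives $g(v,j)$ with $O(\lambda)$ tests. Once $g$ is complete, the test with $(e,j)=(0,0)$ gives $K_{t+1}$. Each of the $O(n)$ values of $t$ thus costs $O(nmL^2\lambda^2)$.
\end{proof}

\begin{lemma}\label{lem:mdpspace}
For MDPs with $k=\ell$ given in binary, the SAS problem is in $\PSP$.
\end{lemma}
\begin{proof}
In a recurrence game with one monitor, the table row for age $j$ is computed from $K_t$ and the row for age $j+1$. Hence membership in $X_0$, and membership in $\Rec(Y)$ given an oracle for $Y$, are decidable in polynomial space. In an MDP, membership in $\Pos_Z(\{\top\})$ is graph reachability within $Z$. By Savitch's theorem, it is decidable in polynomial space given an oracle for $Z$.

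By \Cref{lem:mdp}, the inner loop is a chain of $O(n)$ operations of these two kinds. We answer oracle calls by recursion along the chain. The recursion has depth $O(n)$ and uses polynomial space at each level.
\end{proof}

\subparagraph*{Complexity: lower bounds.}
We reduce from two known problems. In both, numbers are given in binary.

A \emph{countdown game} has states $Q$, transitions $(q,d,q')\in Q\times\mathbb N_{>0}\times Q$, an initial state $q_0$, and a target $N\ge2$. In state $q$, Player~1 picks a number $d$ that labels some transition from $q$, and the opponent picks one such transition. Player~1 wins if the chosen numbers sum to exactly $N$ at some point. Deciding the winner is $\EXPT$-complete~\cite{JLS08}.

A \emph{punctual game} asks whether Player~1 can force the play from $q_0$ to be in a set $F\subseteq Q$ after exactly $T\ge1$ rounds. This is $\PSP$-complete~\cite{ABT24}. We may assume that a round consists of two edges: Player~1 moves from a state to an \emph{action}, and the opponent moves from the action to a state. To get this form, give each state of Player~1 one action per successor, and each other state a single action leading to all its successors.

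All our constructions have $\alpha=0<\beta$, an initial vertex $s$ of Player~1, and uniform distributions. Several contain a \emph{test}. This is a probabilistic vertex $z$ with three edges of payoff~$0$, leading to $z$, to $s$, and to a vertex $\goal$. The only edge out of $\goal$ is a loop of payoff $\beta$. Almost surely, $z$ is visited finitely often.

\begin{lemma}\label{lem:test}
In a fixed or bounded instance with a test, let $\sigma$ be sure-$\Phi$ from $s$, and let $\tau$ be any strategy of Player~2. Some prefix consistent with $\sigma$ and $\tau$ and ending in $s$ is \emph{settled}: on each consistent path from the end of this prefix to $z$, every final segment has non-negative total payoff.
\end{lemma}
\begin{proof}
Otherwise, every consistent prefix ending in $s$ can be extended to reach $z$ with a new $0$-window open. We can then loop at $z$ as long as we wish and return to $s$. Repeating this with longer and longer loops gives an outcome outside $\BWMP(0)$, and hence outside $\Phi$.
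\end{proof}

\begin{lemma}\label{lem:binaryhard}
With binary window lengths, the SAS problem is
(a) $\PSP$-hard for MDPs with $k=\ell$,
(b) $\EXPT$-hard for games with $k=\ell$, and
(c) $\EXPT$-hard for MDPs.
\end{lemma}
\begin{proof}
\emph{(a)} Take a punctual game, make its actions probabilistic, and give all its edges payoff~$1$. Put $\ell=k=2T+2$ and $\beta=1$. Add an edge $s\to q_0$ of payoff $-\ell$, and edges of payoff~$2$ from $F$ to $s$. From every action, add edges of payoff $\ell$ to $s$ and to a vertex $\goal$ whose only edge is a loop of payoff~$1$.

If Player~1 wins the punctual game, Player~1 plays it from each visit to $s$ and returns to $s$ after $T$ rounds. Every $0$-window closes within $\ell$ steps, and $\goal$ is reached almost surely.

Otherwise, consider the first $\ell$ steps from $s$, without the edges of payoff $\ell$. An edge of payoff~$2$ is always followed by the edge of payoff $-\ell$. So the window opened at $s$ closes in time only if exactly $T$ rounds are followed by an edge from $F$ to $s$. The opponent prevents this, then returns to $s$ at the next action, and repeats. Thus no strategy is sure-$\Phi$.

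\emph{A construction for (b) and (c).} Take a countdown game and put $\beta=2$. For $D\ge3$, a \emph{$(D,R)$-gadget} from a vertex $x$ has the form
\[
x\xrightarrow{\ -(D-3)\ }p\xrightarrow{\ 0\ }c\xrightarrow{\ R\ }\cdots
\]
The vertex $p$ belongs to Player~1 and has a loop of payoff~$1$. We call $c$ a \emph{checker}, and its edges of payoff $R$ shown here \emph{regular}. A traversal is \emph{honest} if it takes the loop at least $D-3$ times, and \emph{exact} if it takes it exactly $D-3$ times. An exact traversal has $D$ edges and total payoff $R$. In a dishonest traversal, the $0$-window opened at $x$ is still open at $c$.

The vertices of $Q$ belong to Player~1. There is a $(2N,0)$-gadget from $s$ with a regular edge to $q_0$. For each choice $d$ at $q$, there is a $(4d,12d)$-gadget from $q$ with a regular edge to $q'$ for each transition $(q,d,q')$. Every $q\in Q$ also has an edge of payoff~$2$ to $s$. The construction has two properties.
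\begin{description}
\item[(Yes)] Suppose that Player~1 wins the countdown game. From $s$, Player~1 simulates a winning strategy with exact traversals and then returns to $s$. The $\alpha$-monitor is fresh at every checker, and $\alpha$-windows close within $4N$ steps. In a state of $Q$, the $\beta$-debt is four times the sum still to be chosen. At a checker it is at most $4N+2(4N-1)=12N-2$. It returns to zero after $6N$ steps.
\item[(No)] Suppose that the opponent wins, uses only regular edges, and follows a winning strategy while the simulation lasts. If all traversals are honest, the $\beta$-window opened at $s$ is open after $6N$ steps. Indeed, it can close only on a regular edge. Suppose that by then the first gadget has been traversed $r\ge1$ times, and that the chosen numbers sum to $S$. The time is at least $2Nr+4S$, and the sum of $2-w(e)$ along the path is at least $4Nr-4S$. Closing by time $6N$ thus requires $r=1$ and $S=N$, which the opponent prevents.
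\end{description}

\emph{(b)} Give the checkers to Player~2, put $\ell=k=6N$, and add a test. From each checker, add an edge of payoff~$0$ to $z$ and an edge of payoff $12N$ to $s$.

In case (Yes), Player~1 restarts at each visit to $s$, and $\Phi$ holds surely. The new edge to $s$ clears the $\beta$-debt in time. So $\Psi$ holds on every outcome that visits $z$ finitely often, and hence almost surely.

In case (No), let $\tau$ move to $z$ after each dishonest traversal. Apart from this, $\tau$ plays as in (No) for $6N$ steps from $s$, then returns to $s$ at the next checker, and starts again. Let $\sigma$ be sure-$\Phi$, and take a settled prefix. After it, all traversals are honest, $z$ is never visited, and the play is unique. This play either stays forever in a loop of payoff~$1$ or has infinitely many $\beta$-windows that are open after $6N$ steps. So $\Psi$ fails with positive probability.

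\emph{(c)} Make the checkers probabilistic, and put $\ell=4N$, $k=10N$ and $M=20N$. Add a probabilistic vertex $y$. It has an edge of payoff $-M(\ell-1)$ from each checker, a loop of payoff $M$, and an edge of payoff $M\ell$ to $s$.

In case (Yes), consider a move to $y$. It starts at most $6N-1$ steps after $s$. The $\alpha$-window that it opens closes within $\ell$ steps. Within $\ell+1$ steps, and at the latest on returning to $s$, the total payoff since the checker reaches $M=(12N-2)+2(\ell+1)$. This clears the $\beta$-debt by time $10N$. So $\Phi\cap\Psi$ holds surely.

In case (No), the opponent plays as described there until a checker is reached dishonestly or at time at least $6N$. The opponent then moves to $y$ and loops. In the first case, an $\alpha$-window is open after $\ell$ steps. In the second case, or if neither case occurs within $k$ steps, the $\beta$-window opened at $s$ is open after $6N+\ell=k$ steps. Thus each visit to $s$ is followed within bounded time by such a violation, with probability bounded away from zero. Almost surely, the play visits $s$ infinitely often or stays forever in a loop of payoff~$1$. Hence $\Phi\cap\Psi$ has probability~$0$ under every strategy.
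\end{proof}

\subparagraph*{Memory requirement: lower bound.}

\begin{example}\label{ex:fixed}
Let $r\ge1$, $\ell=k\ge3$ and $b=\ell-2$. Take an MDP with a test and with vertices $u_1,\dots,u_r,a$ of Player~1, where $s=u_r$. There are edges $u_i\to a$ of payoff $-ib$ and, for $i<r$, edges $a\to u_i$ of payoff $ib$. The vertex $a$ also has a loop of payoff~$1$ and an edge of payoff~$0$ to $z$. Put $\beta=rb+1$, so that $\Psi$ holds exactly when $\goal$ is reached.

Player~1 wins as follows. Coming from $u_i$, loop $b$ times at $a$, and then move to $u_{i-1}$, or to $z$ if $i=1$. Every $0$-window closes within $b+2=\ell$ steps.

Now take any winning Mealy machine and a settled prefix. The play from its end must reach $z$, and it meets no probabilistic vertex before that. If it takes the loop $t$ times, its total payoff is $t-rb$, so $t\ge rb$. The machine is in a different state at each visit to $a$, since otherwise the play would cycle forever. It therefore has at least $rb=(n-3)(\ell-2)$ states.
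\end{example}

\subparagraph*{Memory requirement: upper bound.}

\begin{lemma}\label{lem:fixedmem}
In a fixed instance, memory polynomial in $n$ and $L$ suffices. In an MDP with $k=\ell$, memory $O(n\ell)$ suffices.
\end{lemma}
\begin{proof}
The strategy of \Cref{lem:sound} records its current task and its current configuration or core position. The record includes the vertex, so a machine that reads the next vertex can update it.

Player~1 may raise the recorded debts after any move, because by (M1) the true monitors then stay below the recorded ones. In an attempt, raise the debt to the largest one with the same vertex, age and height. In a recovery, raise it to the table entry of $Z$. In a core phase, raise the position to the end of its initial segment of $C_{n+1}$, either among the basic positions of its age or in its level of the current slice. In recoveries and core phases it is enough to stay in the winning set, since the bounds on the ages force fresh positions. The proof of \Cref{lem:sound} then applies to the recorded monitors.

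There are polynomially many heights and cores. Each core uses $O(nL)$ slices, with $O(nL)$ records in each. This proves the first claim, and the records are computed as in \Cref{lem:time}.

For the second claim we use \Cref{lem:mdp}, so there are no core phases. The vertex determines the iteration of the outer loop in which it was added, and hence the set $Z$ in use. Fix one successor of lower rank for each configuration, and abort an attempt whenever another is drawn. From each fresh configuration, the fixed successors lead to the next fresh one within $\ell$ steps. So attempts use at most $n\ell$ records. Recoveries, and the strategy in $X_0$, each use at most $n\ell$ records when debts are raised as above.
\end{proof}

\begin{theorem}\label{thm:fixed}
The sure-$\FWMP(\ell,\alpha)$-almost-sure-$\FWMP(k,\beta)$ problem in stochastic games has the following properties.
\begin{enumerate}
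\item For unary $\ell$ and $k$, it is $\PT$-complete, and a winning Mealy machine can be constructed in polynomial time.
\item For binary $\ell$ and $k$, it is $\EXPT$-complete. This remains true when restricted to MDPs, or to $k=\ell$. Under both restrictions it is $\PSP$-complete.
\item In MDPs with $k=\ell\ge3$, the worst-case memory requirement is $\Theta(n\ell)$.
\end{enumerate}
\end{theorem}
\begin{proof}
The upper bounds are \Cref{thm:correct} and \Cref{lem:time,lem:mdpspace,lem:fixedmem}. The case $\Psi=\Phi$ is a two-player window game, which is $\PT$-hard even for $\ell=1$~\cite{CDRR15}. The other lower bounds are \Cref{lem:binaryhard} and \Cref{ex:fixed}.
\end{proof}

\subsection{Sure-almost-sure satisfaction of BWMP}

In a bounded instance, a configuration is a pair $(v,d)$ and a core position is a triple $(v,d,e)$ with $d\le e$. Here $d$ is the $\alpha$-debt and $e$ is the $\beta$-debt. As before, a core position is basic if $d=0$. The arenas are now infinite, so we first bound the debts that matter.

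\subparagraph*{Complexity: upper bound.}
Call a path \emph{descending} if none of its positions is $\preceq$ a later one. A path along which the rank in $\Attr$ or $\Pos$ strictly decreases is descending, because the iterates are downward closed.

\begin{lemma}\label{lem:desc}
(a) On a descending path with one monitor that starts with debt $d$, all debts are at most $d+(n-1)W$.
(b) If a path in a core game starts at a fresh position and is descending from its second position on, all its debts are at most $B=(n+1)(n^2W+1)W$.
\end{lemma}
\begin{proof}
(a) When a vertex repeats, its debt is strictly smaller. So the running maximum grows only at the first visit to a vertex, and then by at most $W$.

(b) Consider a maximal stretch of non-basic positions. It starts with $d\le W$, and $e-d$ increases along it. So when a vertex repeats within the stretch, $d$ must be strictly smaller. As in (a), we get $d\le nW$, and the stretch has at most $n^2W$ positions. Hence $e$ grows by at most $(n^2W+1)W$ from one basic position up to the next.

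Among the basic positions after the first, a repeated vertex has strictly smaller $e$. So the running maximum of $e$ over basic positions grows at most $n$ times. The bound follows.
\end{proof}

\begin{lemma}\label{lem:space}
On a bounded instance, \Cref{alg:sas} can be run in polynomial space.
\end{lemma}
\begin{proof}
For the current $X$, we represent $Y$ and $Z$ by the list of the $O(n^2)$ operations that produced them. The cores and the sets $K_t$ have at most $n$ elements and are stored explicitly.

\emph{Sets of configurations.} To decide whether $(v,d)$ is in an attractor or a positive attractor, discard all configurations with debt above $d+nW$. By \Cref{lem:desc}(a), this does not change the answer. Each iterate is now a vector of $n$ largest debts. We compute these vectors one after another until they stabilize. This requires membership queries to earlier sets in the list, with debts at most $d+(n+1)W$. The recursion has depth $O(n^2)$, so it uses space polynomial in the input size and $\log(d+1)$. The same queries compute the sets $K_t$ for $\Rec$.

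\emph{Cores.} We compute $K_{t+1}$ from $K_t$. Redirect all moves to positions with $e>B$ to $\lose$. The arena stays ordered, and $K_{t+1}$ is unchanged by \Cref{lem:desc}(b). Let $C$ be the attractor of $K_t\cup\{\win\}$ in this finite arena.

For a vector $g$ with one entry in $\{-1,\dots,B\}$ per vertex, define
\[
S(g)=\{\win\}\cup\{(v,0,e)\mid e\le g(v)\}\cup\{(v,d,d+f)\mid 0\le f\le B,\ 1\le d\le h_f(v)\}.
\]
Here $h_f(v)$ is the largest $d\in\{0,\dots,B-f\}$ with $(v,d,d+f)\in\CPre(S(g))$, or $-1$ if there is none. This definition is not circular. Every successor of $(v,d,d+f)$ is a sink, is basic, or has debt difference $f+\Delta>f$. So $h_f$ is determined by $g$ and $h_{f+\Delta}$, where $h_{f'}\equiv-1$ for $f'>B$. We can therefore compute any $h_f$ in polynomial space, by decreasing the index in steps of $\Delta$, trying all $d$, and keeping only the previous vector.

Start with $g(v)=0$ if $(v,0,0)\in K_t$, and $g(v)=-1$ otherwise. While there are $v$ and $f>g(v)$ with $h_f(v)\ge0$, set $g(v)\gets f$. This terminates because $g$ increases. Since $C$ is downward closed and closed under $\CPre$, the inclusion $S(g)\subseteq C$ holds throughout. At termination, $S(g)$ contains $K_t\cup\{\win\}$ and is closed under $\CPre$, so $S(g)=C$. Then $(v,0,0)\in K_{t+1}$ if and only if $h_0(v)\ge0$.

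All queries to $Y$ and $Z$ made here have debts at most $B+W$, which have polynomially many bits.
\end{proof}

\subparagraph*{Complexity: lower bound.}
A bounded instance contains no deadline. Together, however, the two objectives can enforce an exact duration: the sure objective punishes being early, and the almost-sure objective punishes being late.

\begin{lemma}\label{lem:boundedhard}
The SAS problem for bounded instances is $\PSP$-hard, even with $\alpha=0$, $\beta=2$ and a single probabilistic vertex.
\end{lemma}
\begin{proof}
Take a punctual game, give its actions to Player~2, and give all its edges payoff~$1$. Add a test and a vertex $c$ of Player~2. Add an edge $s\to q_0$ of payoff $-2T$, edges of payoff~$0$ from $F$ to $c$ and from $c$ to $z$, and an edge $c\to s$ of payoff $4T+6$.

Consider a \emph{pass} from $s$ that moves to $c$ after $t$ rounds. Its total payoff on reaching $c$ is $2(t-T)$. If it returns directly to $s$, it has $2t+3$ edges, and the sum of $w(e)-2$ over these edges is $2(T-t)$. All edges of the pass except the last have payoff below~$2$.

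If Player~1 wins the punctual game, Player~1 ensures $t=T$ in every pass. Then all $0$-windows close within $2T+1$ steps. In each pass that avoids $z$, all $2$-windows close within $2T+3$ steps. Since $z$ is almost surely visited finitely often, $s$ is SAS-winning.

Otherwise, let $\tau$ prevent $t=T$ in every pass, and move from $c$ to $z$ exactly when $t<T$. Let $\sigma$ be sure-$\Phi$, and take a settled prefix. After it, no pass has $t<T$, so $z$ is never visited and the play is unique. Either one of its passes is infinite, or it has infinitely many passes, all with $t>T$. In both cases infinitely many $2$-windows never close. So $\Psi$ fails with positive probability.
\end{proof}

\subparagraph*{Memory requirement: lower bound.}
We start with a path that creates a debt of order $nW$, as in the example of~\cite{GG26}. We then make each unit of this debt take order $n$ steps to repay.

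\begin{example}\label{ex:bounded}
Let $r\ge2$, $b\ge1$ and $\beta=2$. Take an MDP with a test, vertices $a,p_0,\dots,p_{r-1}$ of Player~1, and probabilistic vertices $c_0,\dots,c_{r-1}$. Its other edges are as follows.
\begin{itemize}
\item A path of $r$ edges, each of payoff $-b$, leads from $s$ to $p_0$.
\item Each $p_i$ has edges of payoff~$0$ to $c_i$, to $z$ and to $a$.
\item The vertex $a$ has a loop of payoff~$1$ and an edge of payoff~$0$ to $s$.
\item Each $c_i$ has an edge to every $p_j$. Its payoff is $0$ if $j=i+1$, is $1$ if $(i,j)=(r-1,0)$, and is $-1$ otherwise.
\end{itemize}
Thus $n=3r+3$ and $W=b+2$. The objective $\Psi$ holds exactly when $\goal$ is reached.

Player~1 wins by trying to complete $rb$ laps of the cycle $p_0c_0p_1\cdots c_{r-1}p_0$ and then moving to $z$. If a probabilistic move leaves this cycle, Player~1 repays the debt at $a$ and returns to $s$.

Now take any winning Mealy machine and a settled prefix. Choose a shortest consistent path from the end of this prefix to $z$; one exists because $\goal$ is reached almost surely. After its last visit to $s$, this path gains at least $rb$ on the edges $c_i\to p_j$. An edge $c_i\to p_j$ of payoff $x$ satisfies $rx+j-i\le1$. Summing these inequalities from $p_0$ shows that the path uses at least $r^2b$ such edges.

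The states of the machine just after reading the sources of these edges are pairwise distinct. Indeed, if two were equal, we could move from the earlier source directly to the target of the later edge. This would give a shorter consistent path to $z$. The machine therefore has at least $r^2b=\Omega(n^2W)$ states.
\end{example}

\subparagraph*{Memory requirement: upper bound.}

\begin{lemma}\label{lem:boundedmem}
For a bounded instance on an MDP, memory $O(n^2W)$ suffices.
\end{lemma}
\begin{proof}
By \Cref{lem:mdp}, there are no core phases. An attempt starts with debt~$0$ and decreases the rank. By \Cref{lem:desc}(a), its debts are at most $nW$, including after an aborting move. A recovery that decreases the rank in the attractor defining $Z$ then has debts at most $2nW$. In $X_0$, the standard strategy keeps the $\beta$-debt at most $nW$. The machine records which of these three tasks is in progress, the last vertex, and the debt. As in \Cref{lem:fixedmem}, the vertex determines the set $Z$ in use.
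\end{proof}

\Cref{thm:correct}, \Cref{lem:space,lem:boundedhard,lem:boundedmem} and \Cref{ex:bounded} give the following.

\begin{theorem}\label{thm:bounded}
The sure-almost-sure problem for $\BWMP$ objectives is $\PSP$-complete in stochastic games. In MDPs, its worst-case memory requirement is $\Theta(n^2W)$.
\end{theorem}

\section{Sure-limit-sure satisfaction}\label{sec:sls}

For SLS we use the idea of retrying a bounded number of times and then falling back on a sure strategy, as in~\cite{CP19,GG26}. With unrelated window lengths, the retries have to aim at $\Phi\cap\Psi$.

\subparagraph*{Description of the algorithm.}
Take a fixed instance. Let $S$ be the set of vertices with a sure-$\Phi$ strategy, which \Cref{alg:sas} computes for $\Psi=\Phi$. We run Lines~\ref{line:inner}--\ref{line:innerend} on sets of \emph{vertices}, starting from $Z=S$, with three changes.
\begin{itemize}
\item Every vertex counts as fresh, and $Y$ starts from $\emptyset$.
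\item $\Rec(Y)$ is the set of vertices from which Player~1 can force the play to stay in $Y$.
\item The core game starts with both monitors fresh. A move into $Y$ goes to $\win$. Any other move goes to $\lose$ if it leaves $Z$ or makes either monitor fail.
\end{itemize}
We return the final set $Z$.

\begin{theorem}\label{thm:sls}
The sure-$\FWMP(\ell,\alpha)$-limit-sure-$\FWMP(k,\beta)$ problem in stochastic games is in $\PT$ for unary $\ell$ and $k$. For binary $\ell$ and $k$ it is $\EXPT$-complete, even in MDPs.
\end{theorem}
\begin{proof}
The new core arena is ordered, so the slices of \Cref{lem:time} solve it within the same time bound. The reduction of \Cref{lem:binaryhard}(c) gives the hardness, since there $\Phi\cap\Psi$ can either be ensured surely or has probability~$0$ under every strategy. It remains to prove that the algorithm is correct.

From the final set $Z$, Player~1 makes attempts as in \Cref{lem:sound}, with no need for recovery. An attempt that is not aborted ends in an infinite core phase, and then $\Phi\cap\Psi$ holds. This has conditional probability at least $\delta^n$ for each attempt. After $N$ aborted attempts, Player~1 switches to a sure-$\Phi$ strategy, which exists because $Z\subseteq S$. Every outcome satisfies $\Phi$, and $\Psi$ fails with probability at most $(1-\delta^n)^N$. So all vertices of $Z$ are SLS-winning.

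Conversely, a sure-$\Phi$ strategy never leaves $S$. We maintain the following invariant: there is $\eta\in(0,1]$ such that, from each vertex of $S\setminus Z$ and against each strategy that stays in $S$, Player~2 can violate $\Phi\cap\Psi$ with probability at least $\eta$. Initially, $S\setminus Z$ is empty.

After Line~\ref{line:while}, the trials of \Cref{lem:complete} ensure from $Z\setminus Y$ that, almost surely, Player~1 leaves $Z$ or monitors fail infinitely often. So the bound $\eta$ also holds on $Z\setminus Y$. From $Y\setminus\Rec(Y)$, the opponent forces the play out of $Y$ within $n$ steps, and Player~2 achieves this with probability at least $\delta^n$. The invariant therefore holds for the next $Z$ with $\delta^n\eta$. Hence no vertex outside the final $Z$ is SLS-winning.
\end{proof}

\section{Discussion}\label{sec:disc}

\subparagraph*{Novelty.}
Monitors, nested fixed points and one-dimensional threshold tables are standard tools. The new step in the upper bounds is the treatment of two monitors that read the same payoffs. Their windows are nested, and inside an inner window the two debts have one degree of freedom. This gives both the slices of \Cref{lem:time} and the induction of \Cref{lem:space}. The test vertex shows that the interaction between the two debts is a real source of hardness.

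\subparagraph*{Relation to the earlier algorithm.}
None of our proofs relies on the algorithms of~\cite{GG26}, and \Cref{lem:fixedmem} reproves their bound $O(n\ell)$. One reason is that, in the May 2026 version, the output of their Algorithm~3 depends on the order in which edges are examined. That algorithm decides whether a target can be reached with positive probability while all windows surely close in time.

Take $\ell=3$, $\alpha=0$, and a target $t$ with a loop of payoff~$0$. The only probabilistic vertex $x$ has edges of payoff~$0$ to $y_1$ and $y_2$. The other edges $(s,x)$, $(y_1,t)$, $(y_2,t)$, $(y_2,s)$ have payoffs $-1,1,0,1$. Then $s$ is winning. But if $(y_1,t)$, $(y_2,t)$, $(x,y_1)$ and $(x,y_2)$ are accepted first, then $(s,x)$ is rejected, because $(y_2,s)$ is not yet available. The vertex $s$ is then not returned.

\subparagraph*{Randomized strategies.}
The converse arguments in \Cref{lem:complete} and \Cref{thm:correct,thm:sls} also apply to randomized strategies, whose outcomes are the plays that use only moves of positive probability. So randomization does not enlarge the winning regions. Our memory bounds concern deterministic machines that read vertices.

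\subparagraph*{Future work.}
We have not determined the exact memory requirement in stochastic games, or in MDPs with different window lengths. We have also not treated a sure objective combined with a given probability threshold below~$1$. The methods of~\cite{YT26} are a natural starting point for that problem.

\end{document}
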